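\documentclass[10pt,a4paper,leqno]{article}
\usepackage[british]{babel}
\usepackage{enumerate,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ass}[thm]{Assumption}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sa}{\mathsf{a}}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{On the Gorenstein defect of Hecke algebras\\ modulo $p$ in arbitrary weight}
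\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $p\ge 7$ we describe how the Hecke algebra of cuspidal Katz modular forms in
characteristic~$p$ depends on the weight, at every system of eigenvalues, the
Eisenstein ones included. The description is in terms of $p$-adic digits and is an
analogue of the code of Nicolas and Serre for $p=2$. It gives the Gorenstein defect of
the prime-to-$p$ Hecke algebra in all weights up to a bounded error, and exactly along
an arithmetic progression. For the full Hecke algebra of large weight~$k$, every
non-ordinary local factor has a defect of order between $\log k$ and $(\log k)^2$.

MSC Classif.: 11F25 (primary), 11F33, 13H10 (secondary).
\end{abstract}

\section{Introduction}

Let $p$ be a prime, $N\ge5$ an integer prime to~$p$, and $S_k$ the space of cuspidal
Katz modular forms of weight $k\ge2$ for $\Gamma_1(N)$ over $\FF=\overline{\FF}_p$.
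We write $\TT^{(k)}$ for its Hecke algebra and $A^{(k)}$ for the subalgebra generated
by the $T_n$ with $p\nmid n$. The $q$-expansion principle gives
\begin{equation}\label{qexp}
S_k\cong\Hom_\FF(\TT^{(k)},\FF).
\end{equation}
Over the complex numbers the cusp forms are free of rank one over the Hecke algebra,
which is why the Eichler-Shimura isomorphism produces a free module. Over~$\FF$,
Equation~\eqref{qexp} shows that $S_k$ is free if and only if $\TT^{(k)}$ is
Gorenstein. The failure is measured by the \emph{Gorenstein defect} $\df(R)$ of a
local factor~$R$, the dimension of its socle minus one. Wiese \cite{Wiese} proved that
for $k\le p+1$ the ordinary factors of $\TT^{(k)}$ act faithfully on parabolic group
cohomology, with the aim of computing them and testing the Gorenstein property. Without
a bound on the weight, the underlying questions are the following.
\begin{enumerate}[(a)]
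\item How do the relations in the Hecke algebra depend on~$k$?
\item What are the Gorenstein defects of the local factors of $A^{(k)}$ and $\TT^{(k)}$?
\end{enumerate}

Question~(b) has been studied mainly for $k\le p+1$, where a non-Eisenstein factor is
Gorenstein apart from exceptional cases (see \cite{Gross}, \cite{Edix}). For Galois
representations which are unramified and scalar at~$p$, Kilford and Wiese \cite{KW}
found the defect~$2$ in all their examples. Calegari and Geraghty \cite{CG} explained
this for odd~$p$ in minimal level.

The study of Question~(a) goes back to Jochnowitz \cite{Joch}. For a system of
eigenvalues~$\fm$, the local factors $A^{(k)}_\fm$ have an inverse limit~$A_\fm$.
For $p=2$ and level one, Nicolas and Serre \cite{NS} proved that the limit is a power
series ring in two variables, and related its monomials to the weight by a code which
interlaces binary digits. The results of Bella\"iche and Khare \cite{BK}, Deo
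\cite{Deo} and Medvedovsky \cite{Med} for other primes concern the limit: its dimension
is at least two, and it is a power series ring in unobstructed cases. Under the
Taylor-Wiles hypothesis, Bao \cite{Bao} relates the algebras of finite weight to
crystalline deformation rings, and proves that the Hilbert functions of their special
fibres converge as $k\to\infty$, without a rate.
\smallskip

In this article we address both questions for all $p\ge7$ and all~$\fm$. No hypothesis
is made on the Galois representation. For integers $a=\sum a_ip^i$ and $b=\sum b_ip^i$
written in base~$p$, call $\sum(a_i+pb_i)p^{2i}$ the \emph{code} of the monomial
$x^ay^b$. Let $J_n\subseteq\FF[[x,y]]$ be the ideal generated by the monomials of code
at least~$n$, and put
\begin{equation}\label{gamma}
\gamma(n)=(\text{minimal number of generators of }J_n)-2\quad(n\ge1),\qquad\gamma(0)=0.
\end{equation}
If no digit of $n\ge1$ equals $p-1$, then $\gamma(n)+1$ is simply the number of non-zero
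digits of~$n$.

Our answer to Question~(a) is Theorem~\ref{structure}. It gives elements
$f_0,f_1,\dots$ of $A_\fm$ which behave like $x,y,x^p,y^p,\dots$. The products
$\prod f_j^{n'_j}$ with $0\le n'_j<p$ and $\sum n'_jp^j\ge n$ generate an ideal~$I_n$.
For $n=\lfloor k/(p^2+p)\rfloor$ this is the kernel of $A_\fm\to A^{(k)}_\fm$, up to a
bounded shift of~$n$.

As to Question~(b), Theorem~\ref{anemic} states that, with the same~$n$,
$$\df(A^{(k)}_\fm)=\gamma(n)+O(1).$$
Along an arithmetic progression of weights there is an exact formula. In particular,
$A^{(k)}_\fm$ is Gorenstein for an infinite set of weights, and this set has density
zero. For the local factor of the full Hecke algebra on which $T_p$ is nilpotent,
Theorem~\ref{full} gives
$$\df(\TT^{(k)}_{(\fm,T_p)})=\sum_{j\ge0}\gamma(\lfloor n/p^j\rfloor)+O(\log k)
\qquad\text{and}\qquad\df(\TT^{(k)}_{(\fm,T_p)})\gg\log k.$$
Hence $\TT^{(k)}$ is Gorenstein for only finitely many~$k$. For large~$k$ no self-dual
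Hecke module is isomorphic to $S_k\oplus S_k$, so no choice of coefficients can give an
Eichler-Shimura isomorphism over~$\FF$ with a self-dual cohomology group.
\smallskip

On the way we find that $A_\fm$ and the $p$-adic Hecke algebra of all weights are
Gorenstein (Corollary~\ref{padic}). Under hypotheses on the residual representation,
statements of this kind follow from $R=\TT$ theorems such as those of \cite{Boeckle}
and \cite{DeoDensity}. The analogue for ordinary Eisenstein Hecke algebras is false in
general (see \cite{Wake}).
\smallskip

The proof starts from the periodicity of modular forms on the supersingular locus under
multiplication by $E_{p+1}$, due to Robert \cite{Robert} and Serre \cite{Serre}, and
from the self-duality of functions modulo $p$-th powers, as used by Raynaud
\cite{Raynaud}. The power $E_{p+1}^{p^j}$ commutes with the Hecke operators only on a
range of weights shorter than the amount by which it shifts them. We get past this by
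showing that conjugating a Hecke operator $b$ times gives, on a longer range, a
polynomial in $b$ of degree at most two. Duality then locates its zeros.

The primes $2$, $3$ and $5$ are not treated, and we do not determine the error terms
above.

\subsection{Notation}

From now on $p\ge7$. We write $M_k$ for the Katz modular forms of weight~$k$ for
$\Gamma_1(N)$ over~$\FF$. A \emph{system} $\fm$ is a system of eigenvalues
$(a_n)_{p\nmid n}$ of the $T_n$ on some~$M_k$. We identify it with the corresponding
maximal ideal. It determines $k$ modulo $p-1$, which is called its \emph{class}, and
whenever $\fm$ is fixed, the weight $k$ in $A^{(k)}_\fm$ runs through this class. The
twist $(n^ia_n)$ is denoted by $\fm(i)$.

We write $X^\vee$ for the $\FF$-dual and $\mu(X)$ for the minimal number of generators
of a module~$X$. Thus $\df(R)=\mu(R^\vee)-1$. Implied constants may depend on $p$, $N$
and~$\fm$.

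\section{Modular forms near the supersingular points}

This section collects standard facts on the Igusa curve, for which we refer to
\cite{Gross}, \cite{Edix} and \cite{Serre}, and selects a convenient twist of a given
system.

\subsection*{The Igusa curve}

Let $Y\to X=X_1(N)_\FF$ be the Igusa cover. It has group $\FF_p^*$ and is totally
ramified along the set $S\subset Y$ of supersingular points. On $Y$ the Hasse invariant
has a $(p-1)$-st root~$\sa$, with simple zeros along~$S$. We identify a form $f$ of
weight~$k$ with the function $f/\sa^k$, and say that an element is \emph{of class $k$}
if $\FF_p^*$ acts on it as on such functions. Then $M=\sum_kM_k$ is the ring of regular
functions on $Y-S$.

Let $\cF=\prod_{s\in S}\cF_s$ be the product of the completions of the function field
of~$Y$. For $k\in\ZZ$ let $L_k\subset\cF$ consist of the elements of class~$k$ with poles
of order at most~$k$. Thus $M_k=M\cap L_k$.

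The differential $\eta=dq/q$ on $Y$ has simple poles at the cusps, zeros of order~$p$
along~$S$, and no other zeros or poles. The derivation $\theta f=df/\eta$ raises the
class by~$2$ and satisfies $\theta L_k\subseteq L_{k+p+1}$ and $\theta^p=\theta$. Let $V$
be the $\FF$-linear Frobenius, which is $q\mapsto q^p$ on $q$-expansions. Its image is
the kernel of~$\theta$. The operator $U$ is defined by $VU=1-\theta^{p-1}$. Then $UV=1$,
and $f\eta\mapsto(Uf)\eta$ is the $\FF$-linear Cartier operator. On $S_k$ we have $U=T_p$.

The function $E=E_{p+1}/\sa^{p+1}$ has a pole of order exactly $p+1$ at each $s\in S$.

For a prime $l\ne p$ the Hecke correspondence is \'etale near~$S$. Hence on $\cF$ we have
$T_l=l^{-1}\sum_\phi\phi^*$. Here $\phi$ runs through the $l$-isogenies $s\to s'$ of
supersingular points, and $\phi^*:\cF_{s'}\to\cF_s$ is an isomorphism of valued fields
respecting classes. One has
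\begin{equation}\label{robert}
\phi^*\theta=l\,\theta\phi^*\qquad\text{and}\qquad\phi^*E-lE\in L_2.
\end{equation}
The second relation is Robert's congruence. It expresses that $E$ has the $q$-expansion
of~$E_2$ and that $E_2(z)-lE_2(lz)$ is a modular form of weight~$2$. The Hecke operators
commute with $U$ and~$V$, and $T_l\theta=l\theta T_l$.

We put
$$\cV=\cF/V\cF\qquad\text{and}\qquad K=M/VM\subset\cV.$$
On these spaces $\theta^{p-1}=1$. Let $\overline S_k$ be the image of $S_k$ in~$K$.

\begin{lem}\label{dualK}
The pairing $(t,f)\mapsto a_1(tf)$ identifies $A^{(k)}$ with $\overline S_k^\vee$, and
$A_\fm=\varprojlim_kA^{(k)}_\fm$ with $K_\fm^\vee$. The ring $A_\fm$ is a complete
noetherian local ring.
\end{lem}

\begin{proof}
A form pairs to zero with $A^{(k)}$ if and only if $\theta$ kills it. If $t\in A^{(k)}$
pairs to zero with~$S_k$, then $t=0$ by Equation~\eqref{qexp}. Every $f\in M$ has the
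same image in $K$ as $\theta^{p-1}f$, which is cuspidal. So the $\overline S_k$
span~$K$. Finally, $A_\fm$ is topologically generated by the finitely many $T_l$ with
$l\mid N$ over the image of a universal pseudo-deformation ring, which is noetherian
(see \cite{BK}, \cite{Deo}).
\end{proof}

\subsection*{The choice of a twist}

Let $Q_k=L_k/L_{k-p+1}$ and $W(\fm)=\{k\in\ZZ\mid(Q_k)_\fm\ne0\}$. This set contains the
least weight in which $\fm$ occurs. The isomorphisms $E:Q_k\to Q_{k+p+1}$ and
$V:Q_k\to Q_{pk}$, together with Equation~\eqref{robert}, show that
\begin{equation}\label{Wsym}
W(\fm(1))=W(\fm)+p+1\qquad\text{and}\qquad k\in W(\fm)\iff pk\in W(\fm).
\end{equation}
In particular, $W(\fm)$ is periodic modulo $p^2-1$.

\begin{prop}\label{twist}
Every system has a twist $\fm$ of class $\kappa\in\{0,-1\}$ such that neither $\kappa$
nor $\kappa-p+1$ lies in $W(\fm)$.
\end{prop}

\begin{proof}
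Twisting changes the class by~$2$. So there is a twist $\fm$ of class
$\kappa\in\{0,-1\}$, and $\fm(\frac{p-1}2)$ has the same class. We show that one of these
two has the required property.

Let $\psi$ be a fundamental character of level~$2$. By the theorems of Deligne and
Fontaine (\cite{Edix}, Theorems 2.5 and~2.6), the semi-simplified restriction to inertia
at~$p$ of the Galois representation of a system in $M_k$, for $2\le k\le p+1$, is
$1\oplus\psi^{(p+1)(k-1)}$ or $\psi^{k-1}\oplus\psi^{p(k-1)}$. For Eisenstein series it
is of the first kind. We also use the exact sequence
$M_k\to Q_k\to H^1(X,\omega^{k-p+1})$ and Serre duality.

Suppose that $\fm$ does not have the property. If $\kappa=0$, then Equation~\eqref{Wsym}
gives $p+1\in W(\fm(1))$ or $p-1\in W(\fm)$. Hence $\fm(1)$ occurs in $M_{p+1}$ or
in~$S_2$, or $\fm$ occurs in $M_{p-1}$. The inertial characters of $\fm$ are therefore
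among the $\psi^e$ with
$$e\in\{0,\,-p-1,\,-1,\,-p,\,p-2,\,1-2p\}.$$
If $\kappa=-1$, then $p\in W(\fm(1))$. So $\fm(1)$ occurs in $M_p$ or in
$S_1\subseteq M_p$, and $e\in\{-p-1,-2,-2p\}$.

In either list two exponents differ by at most $3(p-1)$, which is less than $(p^2-1)/2$
because $p\ge7$. Twisting by $\frac{p-1}2$ adds $(p^2-1)/2$ to the exponents. Hence
$\fm(\frac{p-1}2)$ has the property.
\end{proof}

\section{Lattices and Hecke action}

In this section we construct a chain of lattices in $\cV$, an operator shifting it, and
a duality reversing it. Until the end of Section~\ref{SecDefect} we make the following
assumption.

\begin{ass}\label{good}
The system $\fm$ has class $\kappa\in\{0,-1\}$, and $\kappa,\,\kappa-p+1\notin W(\fm)$.
We write $A=A_\fm$.
\end{ass}

\subsection*{Standard lattices}

Let $B_n\subset\cV$ be the image of $L_{pn}$. It is of class~$n$. Since
$L_{pn}=L_{pn-p+1}+VL_n$, we have
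\begin{equation}\label{thetaB}
B_n=L_{pn-p+1}/VL_{n-p+1},\qquad\theta L_{pn}\subseteq L_{pn+2},\qquad
\theta B_n\subseteq B_{n+2}.
\end{equation}

\begin{lem}\label{cartier}
The operator $U$ induces an isomorphism of Hecke modules
$B_n/\theta B_{n-2}\cong L_{n+p-1}/L_{n-p+1}$. This module is an extension of
$Q_{n+p-1}$ by~$Q_n$.
\end{lem}

\begin{proof}
Multiplication by $\eta$ identifies $L_{pn-p+1}$ and $L_{n+p-1}$ with the differentials
of class $n-2$ having poles of order at most $p(n-2)+1$ and $n-1$, respectively. The
Cartier operator maps the former space onto the latter, with kernel $dL_{p(n-2)}$. Thus
$U:L_{pn-p+1}\to L_{n+p-1}$ is onto with kernel $\theta L_{p(n-2)}$. Now divide by
$VL_{n-p+1}$.
\end{proof}

Choose a uniformiser of $X$ at each supersingular point, and let $u\in\cF$ be the $p$-th
power of this family. Multiplication by a $p$-th power is defined on $\cV$ and commutes
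with~$\theta$. We have $uB_n=B_{n-p+1}$ and $E^{-p}B_n=B_{n-p-1}$. The operator
$$\Psi=E^{-p}\theta$$
is bijective on $\cV$ and preserves classes. A \emph{standard lattice} is a subspace
$\theta^iB_n$ of class~$\kappa$. Standard lattices are stable under the Hecke operators
and are permuted by $u$ and~$\Psi$. Each standard lattice $\Lambda$ satisfies
$$\Psi\Lambda\subseteq u\Lambda\qquad\text{and}\qquad\Psi^{p-1}\Lambda=u^{p+1}\Lambda.$$
We define the decreasing chain
$$C_n=\Psi^nB_\kappa=\theta^nB_{\kappa-n(p+1)}\qquad(n\in\ZZ).$$
Its union is the part $\cV^\kappa$ of class $\kappa$ and its intersection is zero. From
$u^{p+1}C_n=\Psi C_{n+p-2}\subseteq uC_{n+p-2}$ we get
\begin{equation}\label{up}
u^pC_n\subseteq C_{n+p-2}.
\end{equation}

Let $\cH$ be the inverse limit of the $\FF$-algebras generated by the $T_n$, $p\nmid n$,
on the finite dimensional spaces $C_{-i}/C_i$. It is a product of local rings and acts on
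$\cV^\kappa$. The subscript $\fm$ denotes the direct summand cut out by the idempotent
belonging to~$\fm$.

\begin{lem}\label{small}
\begin{enumerate}[(a)]
\item For all $n$ we have $(uC_n)_\fm=(C_{n+1})_\fm$.
\item The standard lattice $D=\Psi^{-1}u^3C_0$ is contained in $C_0$, and
$D_\fm\ne(C_0)_\fm$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Put $r=\kappa-p+1-n(p+1)$. Then $uC_n/C_{n+1}=\theta^n(B_r/\theta B_{r-2})$. By
Assumption~\ref{good} and Equation~\eqref{Wsym}, neither $r$ nor $r+p-1$ lies in
$W(\fm(-n))$. So Lemma~\ref{cartier} gives the claim.

(b) The lattices $D_i=(u^{-1}\Psi)^iC_0=\theta^iB_{\kappa-2i}$ decrease, and $D=D_{p-2}$.
By Lemma~\ref{cartier}, $(D_i/D_{i+1})_\fm\ne0$ as soon as $W(\fm)$ contains
$\kappa+i(p-1)$ or $\kappa+(i+1)(p-1)$. It therefore suffices to find $i$ with
$0\le i\le p-2$ and $\kappa+i(p-1)\in W(\fm)$. The set of residues $i$ modulo $p+1$ with
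the latter property is non-empty and does not contain~$-1$. By Equation~\eqref{Wsym} it is
stable under $i\mapsto\kappa-i$. So if it contains $-2$, it also contains
$\kappa+2\in\{1,2\}$.
\end{proof}

\subsection*{Hecke operators and the shift}

For an endomorphism $t$ of $\cV^\kappa$ put $\sigma(t)=\Psi^{-1}t\Psi$ and
$\delta(t)=\sigma(t)-t$. As we are in characteristic~$p$, we have $\sigma^r-1=\delta^r$
whenever $r$ is a power of~$p$.

\begin{prop}\label{difference}
For $t\in\cH$, $i\ge0$, $n\in\ZZ$ and every standard lattice $\Lambda$ we have
$$\sigma^n\delta^i(t)\,\Lambda\subseteq u^i\Lambda.$$
\end{prop}

\begin{proof}
Since $\Psi$ permutes the standard lattices, we may take $n=0$. Every standard lattice is
a product over~$S$, is a module over $VL_0$, and is preserved by each~$\phi^*$.
Equation~\eqref{robert} and $l^p=l$ give
$$\sigma(\phi^*)=c_\phi\,\phi^*\qquad\text{with}\qquad
c_\phi=(lE/\phi^*E)^p\in1+u\,VL_0.$$
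As $c_\phi$ commutes with~$\Psi$, we get $\delta^i(\phi^*)=(c_\phi-1)^i\phi^*$. This
proves the claim for~$T_l$. The diamond operators commute with~$\Psi$.

The rule $\delta(st)=\delta(s)t+s\delta(t)+\delta(s)\delta(t)$ expresses $\delta^i(st)$
as a combination of products $\delta^a(s)\delta^b(t)$ with $a+b\ge i$. Hence the operators
satisfying the claim for all $i$ and $\Lambda$ form an algebra. The condition is closed,
so it holds on all of~$\cH$.
\end{proof}

\subsection*{Duality}

\begin{prop}\label{duality}
\begin{enumerate}[(a)]
\item For $a\le b$ the Hecke modules $(C_a/C_b)_\fm$ and $(C_{-b}/C_{-a})_\fm$ are dual
to each other, compatibly with inclusions and projections.
\item We have $\cV^\kappa_\fm=K_\fm\oplus(C_0)_\fm$.
\item We have $\cH_\fm=A$ and $(C_0)_\fm\cong A$. For $n\ge0$ let $I_n\subseteq A$ be the
ideal corresponding to $(C_n)_\fm$. Then $(K\cap C_{-n})_\fm=(A/I_n)^\vee$.
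\end{enumerate}
\end{prop}

\begin{proof}
Consider the pairing $(f,g)=\sum_{s\in S}\Res_s(f\,dg)$ on~$\cV$. In terms of a local
parameter~$z$ it pairs $z^i$ with $z^{-i}$ for $p\nmid i$. Hence it identifies $\cV$ with
its continuous dual, pairs class $k$ with class~$-k$, and makes $B_n$ and $B_{-n}$
orthogonal complements. The operator $\theta$ is skew, because
$(\theta f,g)=\sum_s\Res_s(\theta f\,\theta g\,\eta)$ is symmetric.

The space $K$ is its own orthogonal complement. Indeed, it is isotropic by the residue
theorem. If $f$ is orthogonal to~$K$, then $df$ is a regular differential on $Y-S$ by
Serre duality. It is killed by the Cartier operator and $Y-S$ is affine, so $df\in dM$.

Let $w$ be an Atkin-Lehner operator of level~$N$, viewed as an automorphism of~$Y$. It
preserves $S$ and the classes, and commutes with $\theta$ up to a scalar. So it preserves
$K$ and all $\theta^iB_n$. It transforms each Hecke correspondence, including those for
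$l\mid N$, into the one given by the dual isogenies. For an $l$-isogeny, the inverse of
the pull-back on $\omega^{-\kappa}$ is $l^\kappa$ times the pull-back by the dual isogeny.
Hence the adjoint of $T_l$ in class $\kappa$ is $l^\kappa wT_lw^{-1}$ in class~$-\kappa$.
The adjoint of $\langle d\rangle$ is $w\langle d\rangle w^{-1}$. It follows that $\cH$ is
self-adjoint for the perfect pairing
$$\langle f,g\rangle=(f,\,w\theta^{-\kappa}g)\qquad\text{on }\cV^\kappa.$$
For this pairing the right orthogonal complement of $C_n$ is
$\theta^{\kappa-n}B_{-\kappa+n(p+1)}$. This is $C_{-n}$ if $\kappa=0$, and $uC_{-n-1}$ if
$\kappa=-1$. By Lemma~\ref{small}(a) its $\fm$-part is $(C_{-n})_\fm$ in both cases, which
proves~(a).

Let $f\in M$ represent an element of $K_\fm\cap C_0$. By Equation~\eqref{thetaB},
$\theta f$ lies in $(M_{p\kappa+2})_{\fm(1)}$. For $\kappa=-1$ this space is zero, as the
weight is negative. For $\kappa=0$ it embeds into $(Q_2)_{\fm(1)}$, which is zero since
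$1-p\notin W(\fm)$. Thus $K_\fm\cap C_0=0$. The open subspace $K_\fm+(C_0)_\fm$ of
$\cV^\kappa_\fm$ therefore has zero orthogonal complement, and (b) follows.

Consequently, the pairing identifies $(C_0)_\fm$ with $K_\fm^\vee$. So $\cH_\fm$ acts
faithfully on~$K_\fm$, and Lemma~\ref{dualK} gives the first two statements of~(c). The
last one holds because $(K\cap C_{-n})_\fm$ is the annihilator of $(C_n)_\fm$ in~$K_\fm$.
\end{proof}

\section{The weight filtration of the Hecke algebra}

In this section we determine the ideals~$I_n$. The decisive step is
Proposition~\ref{blocks}, and the result is Theorem~\ref{structure}. We identify
$(C_n)_\fm$ with $I_n$ for $n\ge0$.

\subsection*{Blocks}

For $j\ge0$ and $b\in\ZZ$ put
$$R_j=A/I_{p^j}\qquad\text{and}\qquad G_j(b)=(C_{bp^j}/C_{(b+1)p^j})_\fm.$$
Thus $G_j(0)=R_j$, and $G_j(b)$ is dual to $G_j(-b-1)$.

By Proposition~\ref{difference}, $\sigma^n(t)-t$ maps $C_0$ into $uC_0$ for $t\in\cH$.
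Hence $\Psi^n:C_0/uC_0\to C_n/uC_n$ is an isomorphism of Hecke modules. With
Lemma~\ref{small}(a) we get
\begin{equation}\label{base}
G_0(n)\cong R_0\qquad\text{for all }n\in\ZZ.
\end{equation}
In particular $R_0\ne0$. Let $\lambda:C_0\to A\to\FF$ be the projection to the $\fm$-part
followed by the residue map, and put $\lambda_n=\lambda\circ\Psi^{-n}:C_n\to\FF$. As
$\lambda$ kills $uC_0$, the map $\lambda_n$ is a surjection of Hecke modules onto
$A/\fm$. It kills $C_{n+1}$. So if $G_j(b)$ is cyclic, its generators are exactly the
elements on which $\lambda_{bp^j}$ does not vanish.

\begin{prop}\label{blocks}
For all $j\ge0$ and $b\in\ZZ$ the following statements hold.
\begin{enumerate}[(a)]
\item The module $G_j(b)$ is free of rank one over~$R_j$.
\item Let $f_j\in I_{p^j}$ generate $G_j(1)$. Multiplication by $f_j$ induces a map
$G_j(b)\to G_j(b+1)$, which is bijective if and only if $b\not\equiv-1\bmod p$.
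\end{enumerate}
\end{prop}

\begin{proof}
For $j=0$, Part~(a) is Equation~\eqref{base}. We assume (a) for $j$, and prove (b)
for~$j$ and then (a) for $j+1$. Write $r=p^j$ and $f=f_j$. We view $A$ as a direct factor
of~$\cH$, so that it kills the components belonging to other systems.

Since $f\in I_r$ kills each $G_j(b)$, it maps $C_{br}$ into $C_{(b+1)r}$. So the maps
in~(b) exist. Let $v\in(C_0)_\fm$ correspond to $1\in A$ and put
$$c(b)=\lambda_{(b+1)r}(f\Psi^{br}v)=\lambda_r\big(\sigma^{br}(f)\,v\big).$$
The $\fm$-part of $\Psi^{br}v$ generates $G_j(b)$, and all $G_j(b)$ have the same
dimension. Hence the map in~(b) is bijective if and only if $c(b)\ne0$.

The third difference of the function $c:\ZZ\to\FF$ is
$\lambda_r(\sigma^{br}\delta^{3r}(f)v)$. By Proposition~\ref{difference} it lies in
$\lambda_r(u^{3r}C_0)$, and we claim that this is zero. For $j\ge1$,
Equation~\eqref{up} gives $u^{3r}C_0\subseteq C_{3(p-2)r/p}\subseteq C_{r+1}$. For $j=0$
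we have $\lambda_1(u^3C_0)=\lambda(D)$, and $D_\fm$ is a proper ideal of $A$ by
Lemma~\ref{small}(b). Hence $c$ is a polynomial of degree at most two in $b\bmod p$.

We have $c(0)\ne0$ by the choice of~$f$. Next, Proposition~\ref{duality}(b) gives
$(C_{-r}/C_r)_\fm\cong G_j(-1)\oplus G_j(0)$. This module is killed by~$f$, so $c(-1)=0$.
Finally, the map $G_j(b)\to G_j(b+1)$ is dual to the map $G_j(-b-2)\to G_j(-b-1)$. So the
zeros of $c$ are stable under $b\mapsto-b-2$. A zero different from $-1$ would thus give
three distinct zeros in~$\FF_p$, which is impossible. This proves~(b).

The module $G_{j+1}(b)$ is filtered by $G_j(pb),\dots,G_j(pb+p-1)$. By~(b) it is cyclic,
and it has the same dimension as~$R_{j+1}$. It remains to show that it is killed by every
$t\in I_{pr}$. Consider the function
$$\ZZ\to\End(C_0/C_{pr}),\qquad b\mapsto\sigma^{bpr}(t).$$
It vanishes at $b$ if and only if $t$ kills $G_{j+1}(b)$. So it vanishes at $b=0$, and by
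duality at $b=-1$. Its second difference is zero by Proposition~\ref{difference}, because
$u^{2pr}C_0\subseteq C_{2(p-2)r}\subseteq C_{pr}$. Hence it vanishes identically.
\end{proof}

We fix elements $f_j$ as in the proposition. For $n=\sum n_jp^j$ with $0\le n_j<p$ we put
$f^{[n]}=\prod_jf_j^{n_j}$.

\begin{cor}\label{corblocks}
\begin{enumerate}[(a)]
\item The ring $R_j$ is Gorenstein.
\item Sending $z$ to $f_j$ makes $R_{j+1}$ a free $\FF[z]/(z^p)$-module, and
$R_{j+1}/(f_j)=R_j$. Moreover, $\lambda_{p^{j+1}}(f_j^p)=0$.
\item The element $f^{[n]}$ generates the free $R_0$-module $I_n/I_{n+1}$.
\item The elements $f_j,f_{j+1}$ are linearly independent in $I_{p^j}/\fm I_{p^j}$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) The dual $G_j(-1)$ of $R_j$ is free.

(b) For $0\le i<p$ the element $f_j^i$ generates $G_j(i)\cong R_j$. The element $f_j^p$
lies in $I_{p^{j+1}}$ but does not generate $G_j(p)$.

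(c) A generator of $G_{j+1}(b)$ also generates its quotient $G_j(pb)$. So descending
induction on $j$ shows that $\prod_{i\ge j}f_i^{n_i}$ generates
$G_j(\lfloor n/p^j\rfloor)$.

(d) Put $r=p^j$ and suppose $\alpha f_j+\beta f_{j+1}\in\fm I_r$ with
$\alpha,\beta\in\FF$. Applying $\lambda_r$ gives $\alpha=0$. As $I_r=(f_j)+I_{pr}$, we
can write $\beta f_{j+1}=xf_j+y$ with $x\in\fm$ and $y\in\fm I_{pr}$. Then
$xf_j\in I_{pr}$, so that $x\in(f_j^{p-1})+I_{pr}$ by~(b). Hence
$\beta f_{j+1}\in(f_j^p)+\fm I_{pr}$, and applying $\lambda_{pr}$ gives $\beta=0$.
\end{proof}

\subsection*{Regular sequences}

The maps $R_{j+1}\to R_j$ are quasi-complete intersections in the sense of \cite{AHS}.
We pass to the limit by means of Andr\'e-Quillen homology $D_i(\cdot\,|\,\cdot)$ with
coefficients in~$\FF$. Besides flat base change and the Jacobi-Zariski sequence we use
three facts from \cite{Andre} and \cite{Quillen}. A proper ideal $I\subset A$ is generated
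by a regular sequence if and only if $D_2(A/I\,|\,A)=0$. There is a natural surjection
$\Tor_2^A(A/I,\FF)\to D_2(A/I\,|\,A)$. For a local complete intersection $P$ with residue
field $\FF$ one has $D_3(\FF\,|\,P)=0$.

\begin{prop}\label{regular}
For all large $j$ the ideal $I_{p^j}$ is generated by a regular sequence. The ring $A$ is
Gorenstein of dimension at least two.
\end{prop}

\begin{proof}
Corollary~\ref{corblocks}(b) and flat base change give $D_3(R_j\,|\,R_{j+1})=0$. By the
Jacobi-Zariski sequence, $D_2(R_{j+1}\,|\,A)\to D_2(R_j\,|\,A)$ is injective. Hence so is
$D_2(R_j\,|\,A)\to D_2(R_0\,|\,A)$ for every~$j$.

On the other hand, $\Tor_2^A(R_j,\FF)\to\Tor_2^A(R_0,\FF)$ is zero for large~$j$. To see
this, let $(P_\bullet,\partial)$ be a resolution of $\FF$ by finite free $A$-modules. By
the Artin-Rees lemma there is an $s$ with
$\partial P_2\cap\fm^sP_1\subseteq I_1\partial P_2$. As $\bigcap_nI_n=0$, Chevalley's
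lemma gives $I_{p^j}\subseteq\fm^s$ for large~$j$. Then any $x\in P_2$ with
$\partial x\in I_{p^j}P_1$ lies in $I_1P_2+\partial P_3$, as required.

It follows that $D_2(R_j\,|\,A)=0$ for large~$j$. Thus the Gorenstein ring $R_j$ is a
quotient of $A$ by a regular sequence, so $A$ is Gorenstein. By
Corollary~\ref{corblocks}(d) the sequence has at least two elements.
\end{proof}

\subsection*{The dimension}

Let $\bT$ be the inverse limit over $h$ of the $\ZZ_p$-algebras generated by the $T_n$,
$p\nmid n$, on $\bigoplus_{k\le h}M_k(\Gamma_1(N),\ZZ_p)$. The following proposition is
known. In particular, Zhang \cite{Zhang} proves that the $p$-adic Hecke algebra is
equidimensional of dimension four. We include a derivation of what we need.

\begin{prop}\label{dimension}
Up to extension of the residue field, $A$ is the quotient of $\bT_\fm$ by a regular
sequence of length two. Moreover, $\dim\bT\le4$. Hence $\dim A\le2$.
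\end{prop}

\begin{proof}
Let $\cW$ be Katz's ring of $p$-adic modular functions, in which the divided congruences
of classical forms are dense (\cite{Katz}; \cite{Gouvea}, Chapter~I). The kernel $\cW^0$
of $U$ is the direct summand cut out by $1-VU$. As in Lemma~\ref{dualK}, the pairing
$a_1(tf)$ identifies $\bT$ with $\Hom(\cW^0,\ZZ_p)$. The ring $\cW/p$ is the ring of
functions on the Igusa tower, a pro-\'etale Galois cover of the affine curve $Y-S$ with
group $\Gamma=1+p\ZZ_p$. So $\cW/p$ and its summand $\cW^0/p$ are injective discrete
$\FF_p[\Gamma]$-modules. Over $\FF$ the invariants of the latter are $\ker(U|M)\cong K$.
Dually, $\bT/p$ is flat over $\FF_p[[\Gamma]]$, and its coinvariants give~$K^\vee$. The
group $\Gamma$ acts through $\bT$, since a prime $l\equiv1\bmod Np$ acts as
$l(T_l^2-T_{l^2})$. This proves the first statement.

Let $\bT'\subseteq\bT$ be the closed subalgebra generated by the $T_n$ with $(n,Np)=1$.
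Suppose $l^e\,\|\,N$ with $e\ge1$. By the theory of newforms and local-global
compatibility, $T_l$ is a root of $Z^eP(Z)$, where $P\in\bT'[Z]$ is the characteristic
polynomial of a Frobenius lift at~$l$. Hence $\bT$ is finite over~$\bT'$.

The classical eigenforms are Zariski dense in the spectrum of~$\bT'$. By flatness over
$\ZZ_p[[\Gamma]]$, those of weight at most one are dense in no component. The Eisenstein
and CM forms lie in finitely many families of dimension at most three. So a component of
dimension greater than three contains a cuspidal non-CM eigenform $g$ of weight at least
two. The tangent space of $\bT'[1/p]$ at $g$ embeds into $H^1(G_{\QQ,Np},\ad\rho_g)$.
Newton and Thorne prove that $H^1_f(\QQ,\ad\rho_g)=0$ for every such~$g$ (\cite{NT}).
Purity gives $H^0(\QQ_l,\ad\rho_g(1))=0$ for all primes~$l$. Hence
$H^1(\QQ_l,\ad\rho_g)/H^1_f$ is zero for $l\ne p$ and of dimension three for $l=p$. So
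the tangent space has dimension at most three, and the component at most four.
\end{proof}

\begin{thm}\label{structure}
Under Assumption~\ref{good} the ring $A$ is Gorenstein of dimension two, and there is an
integer $j_0\ge0$ such that the following statements hold.
\begin{enumerate}[(a)]
\item For all $n\ge0$ the ideal $I_n$ is generated by the $f^{[n']}$ with $n'\ge n$, and
$I_n/I_{n+1}$ is free over $R_0$ on~$f^{[n]}$.
\item For $j\ge j_0$ the elements $f_j,f_{j+1}$ form a regular sequence
generating~$I_{p^j}$.
\item For $j\ge j_0$ we have $f_{j+2}\in A^*f_j^p+\fm f_{j+1}$.
\end{enumerate}
If $A$ is regular, one can take $j_0=0$.
\end{thm}

\begin{proof}
The first assertion follows from Propositions \ref{regular} and~\ref{dimension}.
Part~(a) follows from Corollary~\ref{corblocks}(c), since ideals of $A$ are closed.

For large $j$ we have $\mu(I_{p^j})=2$ by Proposition~\ref{regular}. If $A$ is regular,
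this holds for all~$j$, since a Gorenstein quotient of codimension two of a regular local
ring is a complete intersection. Corollary~\ref{corblocks}(d) now gives~(b).

The ideal $(f_j^p,f_{j+1})$ is contained in $I_{p^{j+1}}$. By~(b) its codimension is
$p\dim_\FF R_j$, so the two ideals are equal. Write $f_{j+2}=\alpha f_j^p+\beta f_{j+1}$.
The map $\lambda_{p^{j+1}}$ kills $f_{j+2}$ and $f_j^p$ but not $f_{j+1}$, whence
$\beta\in\fm$. By Corollary~\ref{corblocks}(d) for $j+1$, the element $\alpha$ is a unit.
\end{proof}

\begin{cor}\label{padic}
For every system $\fm$ the rings $A_\fm$ and $\bT_\fm$ are Gorenstein, of dimension two
and four respectively.
\end{cor}

\begin{proof}
The bijection $\theta:K_\fm\to K_{\fm(1)}$ shows that twisting does not change $A_\fm$ up
to isomorphism. So Proposition~\ref{twist} reduces the claim for $A_\fm$ to the theorem.
The proof of Proposition~\ref{dimension} does not use Assumption~\ref{good}, and gives
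the claim for~$\bT_\fm$.
\end{proof}

\section{Gorenstein defects}\label{SecDefect}

We now count the generators of $I_n$ by removing one digit of $n$ at a time. In the
language of liaison theory each step is a basic double link.

\begin{prop}\label{defect}
If $n\ge1$ is divisible by $p^{j_0}$, then $\df(A/I_n)=\gamma(n)$.
\end{prop}

\begin{proof}
Write $n=dp^h+\nu$ with $1\le d<p$ and $0\le\nu<p^h$, and put $f=f_h$, $g=f_{h+1}$. By
Theorem~\ref{structure} we have $(f,g)=I_{p^h}\subseteq I_\nu$ and
$I_{p^{h+1}}=(f^p,g)$. Part~(a) of that theorem then gives $I_n=f^dI_\nu+(g)$. As $f,g$
is a regular sequence, we get the exact sequence
\begin{equation}\label{link}
0\to A\xrightarrow{\,1\mapsto(g,-f^d)\,}I_\nu\oplus A
\xrightarrow{\,(x,y)\mapsto f^dx+gy\,}I_n\to0.
\end{equation}
By induction, starting from $I_0=A$, it shows that $I_n$ has projective dimension at most
one. So $A/I_n$ has a minimal resolution $0\to A^{\mu-1}\to A^\mu\to A$ with
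$\mu=\mu(I_n)$. Since $A$ is Gorenstein of dimension two,
$(A/I_n)^\vee\cong\mathrm{Ext}^2_A(A/I_n,A)$. This module has $\mu-1$ minimal generators,
whence $\df(A/I_n)=\mu(I_n)-2$.

Sequence~\eqref{link} also gives
\begin{equation}\label{gens}
I_n/\fm I_n\cong I_\nu/(\fm I_\nu+Ag)\oplus\FF g.
\end{equation}
Let $\Sigma(n)=\{i>h\mid f_i\notin\fm I_n\}$. We prove by induction on the number of
non-zero digits that the $f_i$ with $i\in\Sigma(n)$ are linearly independent modulo
$\fm I_n$, and that
\begin{equation}\label{recone}
\Sigma(n)=\begin{cases}
\{h+1,h+2\}&\text{if }d=p-1,\ \nu>0\text{ and }h\in\Sigma(\nu),\\
\{h+1\}&\text{otherwise.}\end{cases}
\end{equation}
Equation~\eqref{gens} shows that $h+1\in\Sigma(n)$. By Theorem~\ref{structure}(c), we
have $f_i\in\fm I_n$ for $i\ge h+3$, and $f_{h+2}$ is a unit multiple of $f^p$ modulo
$\fm I_n$. In Equation~\eqref{gens} the class of $f^p$ corresponds to $(f^{p-d},0)$. This
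is zero if $\nu=0$ or $d<p-1$. In the remaining case it is non-zero if and only if
$f_h\notin\fm I_\nu+Af_{h+1}$. By the independence statement for~$\nu$, this means
$h\in\Sigma(\nu)$. If it is non-zero, it is independent of~$g$. This completes the
induction.

From Equation~\eqref{gens} we now read off
\begin{equation}\label{rectwo}
\mu(I_n)=\begin{cases}
2&\text{if }\nu=0,\\
\mu(I_\nu)&\text{if }\nu>0\text{ and }h+1\in\Sigma(\nu),\\
\mu(I_\nu)+1&\text{otherwise.}\end{cases}
\end{equation}
Equations \eqref{recone} and~\eqref{rectwo} determine $\mu(I_n)$ from the digits of~$n$.
Their proof uses only Parts (a), (b) and~(c) of Theorem~\ref{structure}. These also hold,
with $j_0=0$, for the ideals $J_n$ of $\FF[[x,y]]$ and the elements $f_{2i}=x^{p^i}$,
$f_{2i+1}=y^{p^i}$. Hence $\mu(I_n)=\mu(J_n)=\gamma(n)+2$.
\end{proof}

\begin{cor}\label{digits}
Suppose that $n\ge1$ has $w$ non-zero digits in base~$p$, of which $w'$ equal $p-1$. Then
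$w-w'-1\le\gamma(n)\le w-1$. Moreover, $\gamma(n)=0$ if and only if $w=1$.
\end{cor}

\begin{proof}
The middle case of Equation~\eqref{rectwo} requires $\Sigma(\nu)$ to have two elements.
By Equation~\eqref{recone}, $\nu$ then has leading digit $p-1$ and at least one further
non-zero digit.
\end{proof}

The long exact sequence for $\Tor^A_\bullet(\cdot,\FF)$ yields the following estimate. If a
homomorphism $Z\to Z'$ of finitely generated $A$-modules has kernel and cokernel of
dimension at most~$c$, then
\begin{equation}\label{perturb}
\mu(Z)=\mu(Z')+O(c).
\end{equation}

\begin{cor}\label{alln}
For all $n\ge1$ we have $\df(A/I_n)=\gamma(n)+O(1)$.
\end{cor}

\begin{proof}
Round $n$ up to a multiple $n'$ of $p^{j_0}$. Apply Equation~\eqref{perturb} to
$(A/I_n)^\vee\subseteq(A/I_{n'})^\vee$, and its analogue over $\FF[[x,y]]$ to
$J_{n'}\subseteq J_n$.
\end{proof}

\section{Application to cusp forms of weight $k$}

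In this section $\fm$ is an arbitrary system. By Proposition~\ref{twist} we can write
$\fm=\fm_0(i)$, where $\fm_0$ has class $\kappa\in\{0,-1\}$ and satisfies
Assumption~\ref{good}. We take $C_n$, $I_n$ and $j_0$ for~$\fm_0$, and identify $A_\fm$
with $A=A_{\fm_0}$ by means of $\theta^i$. Put
$$K(n)=\theta^i(K\cap C_{-n})_{\fm_0}\subset K_\fm.$$
By Proposition~\ref{duality}, this is $(A/I_n)^\vee$ for $n\ge0$ and zero for $n\le0$.
For $n\ge0$ its dimension is $n\dim_\FF R_0$.

\begin{lem}\label{weights}
\begin{enumerate}[(a)]
\item There is a constant $c$ such that, with $n=\lfloor k/(p^2+p)\rfloor$,
$$K(n-c)\subseteq(\overline S_k)_\fm\subseteq K(n+c).$$
Moreover, every element of $K(n-c)$ is represented by a form in $(S_k)_\fm$ killed by~$U$.
\item If $k=p(\kappa+n(p+1))$ with $n\ge1$ and $n\equiv i\bmod p-1$, then
$(\overline S_k)_\fm=K(n)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $\theta^iC_{-n}=\theta^{i-n}B_{\kappa+n(p+1)}$. Since $\theta^{p-1}=1$ on
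$\cV$ and $\theta B_r\subseteq B_{r+2}$, this lattice lies between two lattices $B_r$ with
$r=n(p+1)+O(1)$. This gives the second inclusion. If $f\in M$ represents an element of
$K_\fm\cap B_r$, then so does $\theta^{p-1}f$. This is a cusp form of weight at most
$pr+p^2-1$, lies in the $\fm$-part, and is killed by~$U$. The other statements follow.

(b) Here $\theta^iC_{-n}=B_r$ with $r=k/p\ge3$, and clearly
$\overline S_k\subseteq K\cap B_r$. Conversely, let $f\in M$ be of class $r$ and lie in
$L_k+V\cF$. As $H^1(X,\omega^r)=0$, every element of $\cF$ of class $r$ lies in $M+L_r$.
So after changing $f$ by an element of $VM$ we have $f\in M_k$. As
$H^1(X,\omega^r(-\mathrm{cusps}))=0$, we can make $f$ cuspidal by subtracting an element
of~$VM_r$.
\end{proof}

\subsection*{The Hecke algebra without $T_p$}

\begin{thm}\label{anemic}
Let $p\ge7$ be a prime, $N\ge5$ prime to~$p$, and $\fm$ any system.
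\begin{enumerate}[(a)]
\item For all large $k$ in the class of $\fm$ we have
$$\df(A^{(k)}_\fm)=\gamma\big(\lfloor k/(p^2+p)\rfloor\big)+O(1).$$
\item Let $k=p(\kappa+n(p+1))$ with $n\ge1$ and $n\equiv i\bmod p-1$. Then
$A^{(k)}_\fm=A/I_n$. If $p^{j_0}\mid n$, which is no condition when $A_\fm$ is regular,
then $\df(A^{(k)}_\fm)=\gamma(n)$. In this case $A^{(k)}_\fm$ is Gorenstein if and only if
$n$ has a single non-zero digit in base~$p$.
\item The weights $k$ for which $A^{(k)}_\fm$ is Gorenstein form an infinite set of
density zero.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{dualK} the dual of $A^{(k)}_\fm$ is $(\overline S_k)_\fm$. So (a) follows
from Lemma~\ref{weights}(a), Equation~\eqref{perturb} and Corollary~\ref{alln}. Part~(b)
follows from Lemma~\ref{weights}(b), Proposition~\ref{defect} and Corollary~\ref{digits}.

For~(c), choose $1\le d<p$ with $d\equiv i\bmod p-1$. The integers $n=dp^j$ with
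$j\ge j_0$ give infinitely many Gorenstein weights. On the other hand,
Corollary~\ref{digits} shows that $\gamma(n)\ge(1-\frac2p-o(1))\log_pn$ for $n$ in a set
of density one. Now use~(a).
\end{proof}

\subsection*{The full Hecke algebra}

\begin{thm}\label{full}
Let $p\ge7$ be a prime, $N\ge5$ prime to~$p$, and $\fm$ any system. There is an
$\varepsilon>0$ such that for all large $k$ in the class of~$\fm$ we have
$$\df(\TT^{(k)}_{(\fm,T_p)})=\sum_{j\ge1}\gamma\Big(\Big\lfloor\frac k{p^j(p+1)}\Big\rfloor\Big)
+O(\log k)\qquad\text{and}\qquad\df(\TT^{(k)}_{(\fm,T_p)})\ge\varepsilon\log k.$$
\end{thm}

\begin{proof}
Let $Z$ be the part of $(S_k)_\fm$ on which $U=T_p$ is nilpotent. By
Equation~\eqref{qexp}, the defect in question is $\mu(Z/UZ)-1$, where $Z/UZ$ is viewed as
an $A$-module.

The description of $U$ by the Cartier operator shows that it takes weight $k$ to weight at
most $(k-1)/p+p$. So $U^jZ$ consists of forms of weight at most $k/p^j+p+1$. For
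$j\ge\log_pk$ these lie in a space of bounded dimension. As $U$ is nilpotent on~$Z$, there
is an integer $h=\log_pk+O(1)$, which we take to be at least $\log_pk$, with $U^{h+1}Z=0$.

Consider the $A$-linear map
$$Z\to\bigoplus_{j=0}^hK_\fm,\qquad f\mapsto(U^jf\bmod VM)_j.$$
It is injective by the $q$-expansion principle, and it transforms $U$ into the shift. Put
$n_j=\lfloor k/(p^{j+1}(p+1))\rfloor$. By Lemma~\ref{weights}(a) there is a constant $c$
with
$$\bigoplus_{j=0}^hK(n_j-c)\ \subseteq\ Z\ \subseteq\ Z':=\bigoplus_{j=0}^hK(n_j+c).$$
For the first inclusion, represent an element of $K(n_j-c)$ by a cusp form $g$ of weight
at most $k/p^j$ with $Ug=0$. Then $V^jg$ lies in~$Z$. Its $j$-th coordinate is the given
element, and its other coordinates vanish.

It follows that $\dim Z'/Z=O(\log k)$. Hence the map
\begin{equation}\label{summands}
Z/UZ\to Z'/UZ'=K(n_h+c)\oplus\bigoplus_{j<h}K(n_j+c)/K(n_{j+1}+c)
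\end{equation}
has kernel and cokernel of dimension at most $c'\log_pk$ for some constant~$c'$.

If $n_j\ge1$, choose $e$ with $p^e\le n_j<p^{e+1}$. Then
$K(n_{j+1})\subseteq K(p^e)\subseteq K(n_j)$, and $K(p^e)=R_e^\vee$ is cyclic by
Corollary~\ref{corblocks}(a). So dividing $K(n_j)$ by $K(n_{j+1})$ lowers the number of
generators by at most one. By Corollary~\ref{alln} and Equation~\eqref{perturb}, the
$j$-th summand in Equation~\eqref{summands} has $\gamma(n_j)+O(1)$ minimal generators.
Summing over $j$ and using Equation~\eqref{perturb} again gives the first statement.

For the lower bound, fix an integer $s\ge c'+1$. If an $A$-module $P$ has finite dimension
at least~$s$, then $\dim P/\fm^sP\ge s$ by Nakayama's lemma. All but a bounded number of
the summands in Equation~\eqref{summands} have dimension at least~$s$. Therefore
$$\mu(Z/UZ)\cdot\dim_\FF A/\fm^s\ \ge\ s\big(\log_pk-O(1)\big)-c'\log_pk
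\ \ge\ \log_pk-O(1),$$
which proves the second statement.
\end{proof}

\begin{cor}
Let $p\ge7$ be a prime and $N\ge5$ prime to~$p$. For all but finitely many~$k$, the
algebra $\TT^{(k)}$ has non-ordinary local factors, none of them is Gorenstein, and the
Hecke module $S_k\oplus S_k$ is not self-dual. The defects of these factors are at most
$(\frac12+o(1))(\log_pk)^2$. For $k$ in a set of density one they are at least
$(\frac12-\frac1p-o(1))(\log_pk)^2$.
\end{cor}

\begin{proof}
There are only finitely many systems by the periodicity of $W(\fm)$, and every class
modulo $p-1$ is the class of one of them. So the statements on the local factors follow
from Theorem~\ref{full} and Corollary~\ref{digits}. If $S_k\oplus S_k$ were self-dual,
then Equation~\eqref{qexp} and the Krull-Schmidt theorem would give
$S_k\cong\TT^{(k)}$, and $\TT^{(k)}$ would be Gorenstein.
\end{proof}

\begin{thebibliography}{99}
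\bibitem{Andre} M.~Andr\'e. \emph{Homologie des alg\`ebres commutatives.} Springer, 1974.
\bibitem{AHS} L.~Avramov, I.~Henriques, L.~\c{S}ega. \emph{Quasi-complete intersection
homomorphisms.} Pure Appl. Math. Q. 9 (2013).
\bibitem{Bao} C.~Bao. \emph{Applications of patching the coherent cohomology of modular
curves.} arXiv:2604.12830.
\bibitem{BK} J.~Bella\"iche, C.~Khare. \emph{Level 1 Hecke algebras of modular forms
modulo~$p$.} Compos. Math. 151 (2015).
\bibitem{Boeckle} G.~B\"ockle. \emph{On the density of modular points in universal
deformation spaces.} Amer. J. Math. 123 (2001).
\bibitem{CG} F.~Calegari, D.~Geraghty. \emph{Modularity lifting beyond the Taylor-Wiles
method.} Invent. Math. 211 (2018).
\bibitem{Deo} S.~V.~Deo. \emph{Structure of Hecke algebras of modular forms modulo~$p$.}
Algebra Number Theory 11 (2017).
\bibitem{DeoDensity} S.~V.~Deo. \emph{On density of modular points in pseudo-deformation
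rings.} arXiv:2105.05823.
\bibitem{Edix} B.~Edixhoven. \emph{The weight in Serre's conjectures on modular forms.}
Invent. Math. 109 (1992).
\bibitem{Gouvea} F.~Q.~Gouv\^ea. \emph{Arithmetic of $p$-adic modular forms.} Lecture Notes
in Math. 1304, Springer, 1988.
\bibitem{Gross} B.~H.~Gross. \emph{A tameness criterion for Galois representations
associated to modular forms (mod~$p$).} Duke Math. J. 61 (1990).
\bibitem{Joch} N.~Jochnowitz. \emph{A study of the local components of the Hecke algebra
mod~$l$.} Trans. Amer. Math. Soc. 270 (1982).
\bibitem{Katz} N.~M.~Katz. \emph{Higher congruences between modular forms.} Ann. of Math.
101 (1975).
\bibitem{KW} L.~J.~P.~Kilford, G.~Wiese. \emph{On the failure of the Gorenstein property
for Hecke algebras of prime weight.} Experiment. Math. 17 (2008).
\bibitem{Med} A.~Medvedovsky. \emph{Nilpotence order growth of recursion operators in
characteristic~$p$.} Algebra Number Theory 12 (2018).
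\bibitem{NT} J.~Newton, J.~A.~Thorne. \emph{Adjoint Selmer groups of automorphic Galois
representations of unitary type.} J. Eur. Math. Soc. 25 (2023).
\bibitem{NS} J.-L.~Nicolas, J.-P.~Serre. \emph{Formes modulaires modulo 2: l'ordre de
nilpotence des op\'erateurs de Hecke} and \emph{Formes modulaires modulo 2: structure de
l'alg\`ebre de Hecke.} C. R. Math. Acad. Sci. Paris 350 (2012).
\bibitem{Quillen} D.~Quillen. \emph{On the (co-)homology of commutative rings.} Proc.
Sympos. Pure Math. 17, Amer. Math. Soc., 1970.
\bibitem{Raynaud} M.~Raynaud. \emph{Sections des fibr\'es vectoriels sur une courbe.}
Bull. Soc. Math. France 110 (1982).
\bibitem{Robert} G.~Robert. \emph{Congruences entre s\'eries d'Eisenstein, dans le cas
supersingulier.} Invent. Math. 61 (1980).
\bibitem{Serre} J.-P.~Serre. \emph{Two letters on quaternions and modular forms
(mod~$p$).} Israel J. Math. 95 (1996).
\bibitem{Wake} P.~Wake. \emph{Eisenstein Hecke algebras and conjectures in Iwasawa theory.}
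Algebra Number Theory 9 (2015).
\bibitem{Wiese} G.~Wiese. \emph{On the faithfulness of parabolic cohomology as a Hecke
module over a finite field.} J. Reine Angew. Math. 606 (2007).
\bibitem{Zhang} X.~Zhang. \emph{Modular points and dimensions of Eisenstein deformation
spaces.} arXiv:2512.21249.
\end{thebibliography}

\end{document}
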